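\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}

\title{Superadditivity and Strict Ordering of Stanley-Wilf Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\ell(\pi)$ for the square root of the Stanley-Wilf limit $L(\pi)$, and $(\alpha|\beta)$ for the skew sum of two patterns. We prove that
$\ell(\alpha|\tau|\beta)\geq \ell(\alpha|1)+\ell(\tau)+\ell(1|\beta)$ for all nonempty $\alpha,\tau,\beta$, with equality exactly when $\tau$ starts with its largest entry and ends with its smallest. No information about the three blocks is needed. We also show that $L(213|\tau)<L(123|\tau)<L(312|\tau)$ for every nonempty $\tau$, so that Stankova's ordering of these patterns holds with exponentially large ratios. As applications, we find the smallest limit, and all patterns attaining it, in an exponentially large family that contains the layered patterns, and we show that patterns of length $k$ have superpolynomially many different limits. Finally, we prove Stankova's conjecture on $(213)\rightarrow(123)$ moves.
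\end{abstract}

\maketitle

\section{Introduction}

We begin with notation, most of which is taken from \cite{St}. A permutation $\sigma$ is drawn as the set of points $(i,\sigma(i))$, with the origin at the bottom left. We write $S_n(\pi)$ for the set of $\pi$-avoiding permutations of length $n$, and $I_k$, $J_k$ for the increasing and the decreasing pattern of length $k$. Patterns are nonempty unless we say otherwise.

\begin{defn}{\rm The pattern $(\alpha|\beta)$ consists of a copy of $\alpha$ placed northwest of a copy of $\beta$. A pattern not of this form is {\it indecomposable}. Each pattern is uniquely $(\tau_1|\cdots|\tau_m)$ with indecomposable {\it components} $\tau_i$, and it is {\it layered} if all of them are increasing. A {\it direct sum} is formed in the same way with $\alpha$ southwest of $\beta$.}
\end{defn}

By Marcus-Tardos \cite{MT} and Arratia \cite{Ar}, the Stanley-Wilf limit $L(\pi)=\lim\sqrt[n]{|S_n(\pi)|}$ is finite, and $|S_n(\pi)|\leq L(\pi)^n$ for $n\geq 1$. It is unchanged by the symmetries of the square.

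\begin{defn}{\rm For $\pi\in S_k$, put $\ell(\pi)=\sqrt{L(\pi)}$. The {\it excess} of $\pi$ is $e(\pi)=\ell(\pi)-(k-1)$.}
\end{defn}

We shall use the following known values. Monotone patterns have excess $0$ (Regev \cite{Re}), and so do all patterns of length $3$. B\'ona \cite{B97} proved $L(1342)=8$. Backelin-West-Xin \cite{BWX} proved that $|S_n(I_d|\gamma)|=|S_n(J_d|\gamma)|$ for all $n$, $d$ and $\gamma$.

Stankova \cite{St} ordered the patterns of length $3$ on all Young diagrams, and deduced that
\begin{equation}\label{chain}
|S_n(213|\tau)|<|S_n(123|\tau)|<|S_n(312|\tau)|\quad\text{for }\tau\in S_k,\ n\geq 2k+5.
\end{equation}
Her argument for strictness finds one summand in which the counts differ, and so it does not separate the limits. Comparing limits is hard because very few of them are known. The main exact tool is the rule
\begin{equation}\label{add}
\ell(\alpha|1|\beta)=\ell(\alpha|1)+\ell(1|\beta).
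\end{equation}
It goes back to B\'ona \cite{B05}; in this generality the upper bound is due to Claesson-Jel\'{\i}nek-Steingr\'{\i}msson \cite{CJS}, and the lower bound comes from the staircases of Albert-Pantone-Vatter \cite{APV}. The rule applies only when the middle block is a single entry. Our main result allows any middle block.

\begin{thm}[Main Theorem]\label{main}
For all patterns $\alpha$, $\tau$, $\beta$:
\[\ell(\alpha|\tau|\beta)\geq \ell(\alpha|1)+\ell(\tau)+\ell(1|\beta).\]
Equality holds if and only if $\tau$ starts with its largest entry and ends with its smallest entry.
\end{thm}

For instance, $L(\alpha|I_d|\beta)>L(\alpha|J_d|\beta)$ for all $\alpha$, $\beta$ and $d\geq 2$. Thus, the exchange of Backelin-West-Xin, which preserves all counts at either end of a pattern, changes even the growth rate when it is made in the middle. This gives one half of our next result. The other half is an upper bound and needs a separate argument.

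\begin{thm}\label{strict}
For every pattern $\tau$:
\[L(213|\tau)<L(123|\tau)=\big(2+\ell(1|\tau)\big)^2<L(312|\tau).\]
Hence both ratios of consecutive terms in \eqref{chain} grow exponentially with $n$.
\end{thm}

Iterating Theorem \ref{main} shows that the excess is superadditive over components.

\begin{cor}\label{super}
If $\pi$ has components $\tau_1,\dots,\tau_m$ with $m\geq 3$, then
\[e(\pi)\geq e(\tau_1|1)+e(\tau_2)+\cdots+e(\tau_{m-1})+e(1|\tau_m),\]
with equality if and only if $\tau_2,\dots,\tau_{m-1}$ are single entries.
\end{cor}

\begin{cor}\label{minimum}
Let $\pi\in S_k$, $k\geq 7$, and let each component of $\pi$ be increasing or of length $3$. Then $L(\pi)\geq (k-7+4\sqrt2)^2$. Equality holds exactly for the four patterns $(\rho|J_{k-6}|\rho')$ with $\rho,\rho'\in\{132,213\}$.
\end{cor}

For layered $\pi$, Corollary \ref{super} recovers B\'ona's inequality $L(\pi)\geq(k-1)^2$ from \cite{B05}, and shows that it is strict as soon as an inner layer has two entries. Strict inequalities for layered patterns such as $1324$ and $14325$ were obtained by Albert et al.\ \cite{AERWZ} and, by inflating entries of a staircase, by B\'ona \cite{B26}. We claim no priority in the layered case. The point of Theorem \ref{main} is that all three blocks are arbitrary.

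We also settle the conjecture made in \cite{St}. The terms are recalled in Sections \ref{upper} and \ref{moves}.

\begin{thm}\label{confluence}
For every transversal $T$ of a Young diagram, all maximal sequences of $(213)\rightarrow(123)$ moves on $T$ end at the same transversal.
\end{thm}

Our results compare limits without computing them. In particular, they fall short of the best known problem in the area, the value of $L(312|1)=L(4231)$, and give no new numerical bound for it.

Section \ref{corners} introduces {\it corners} and shows that almost every $(\alpha|1)$-avoider has linearly many. Both strict inequalities rest on this fact. Section \ref{band} proves the Main Theorem, and Section \ref{upper} completes Theorem \ref{strict}. The corollaries are derived in Section \ref{applications}, where we also count different limits. Section \ref{moves} proves Theorem \ref{confluence} and ends with some questions.

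\section{Corners of a Pattern in a Permutation}\label{corners}

\subsection{Definition of corners}
Fix a pattern $\alpha\in S_k$.

\begin{defn}{\rm The {\it reach} of an occurrence of $\alpha$ in $\sigma$ is the pair $(c,r)$ formed by its last column and its lowest row. A reach $(c,r)$ is an {\it $\alpha$-corner} of $\sigma$ if no other reach $(c',r')$ has $c'\leq c$ and $r'\geq r$. Let $\kappa(\sigma)$ be the number of $\alpha$-corners.}
\end{defn}

Two different corners have different columns and different rows, and the one further right is also higher. The next statement is a pattern theorem in the spirit of Kesten \cite{Ke}.

\begin{prop}\label{cornerprop}
There is $\varepsilon>0$ such that, for all large $n$, at most $2^{-\varepsilon n}L(\alpha|1)^n$ permutations $\sigma\in S_n(\alpha|1)$ have $\kappa(\sigma)<\varepsilon n$.
\end{prop}

\subsection{Creating corners}
Let $\sigma\in S_n(\alpha|1)$. For $1\leq i\leq n$, set $m_i=\min\{\sigma(i),\dots,\sigma(n)\}$ and
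\[z_i=\Big(i-\frac12,\ m_i-1+\frac{i}{n+1}\Big).\]
The points $z_1,\dots,z_n$ increase, and no entry of $\sigma$ lies southeast of any of them. There is also no occurrence of $\alpha$ northwest of $z_i$, since the entry of value $m_i$ would complete it to $(\alpha|1)$.

Let $\alpha_1,\dots,\alpha_s$ be the components of $\alpha$. Let $j=j(i)$ be the largest index such that $(\alpha_1|\cdots|\alpha_j)$ occurs northwest of $z_i$, so that $0\leq j<s$. For $Q\subset[n]$, form $\sigma^Q$ by inserting a tiny copy $\Gamma_i$ of $(\alpha_{j(i)+1}|\cdots|\alpha_s)$ at $z_i$ for every $i\in Q$. We call the entries of $\sigma$ {\it old}.

\begin{lem}\label{insertion}
The permutation $\sigma^Q$ avoids $(\alpha|1)$. The last column and the lowest row of each $\Gamma_i$ form an $\alpha$-corner of $\sigma^Q$. Moreover, $\kappa(\sigma^Q)\leq\kappa(\sigma)+2k|Q|$.
\end{lem}

\noindent{\sc Proof:} Let $c_i$ and $r_i$ be the last column and the lowest row of $\Gamma_i$. The entries in columns $\leq c_i$ and rows $\geq r_i$ are those of $\Gamma_i$ and the old entries northwest of $z_i$. They contain $\alpha$. In any occurrence of $\alpha$ among them, the old entries form an initial sequence of components of $\alpha$, of which there are at most $j(i)$. Hence the occurrence uses all of $\Gamma_i$.

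It follows that $(c_i,r_i)$ is a corner, and that no entry of $\Gamma_i$ has $\alpha$ to its northwest. An old entry has only old entries to its northwest. Thus, $\sigma^Q$ avoids $(\alpha|1)$.

A corner of $\sigma^Q$ which is the reach of an old occurrence comes from a corner of $\sigma$. Suppose instead that a corner $(c,r)$ is the reach of an occurrence meeting $\Gamma_i$. Since $(c_i,r_i)$ is a reach, we have $c\leq c_i$ or $r\geq r_i$. So $c$ is a column of $\Gamma_i$, or $r$ is a row of $\Gamma_i$. There are at most $2k$ such corners for each $i$. \qed

\subsection{Proof of Proposition \ref{cornerprop}}
Put $L=L(\alpha|1)\geq1$, $C=2^{3k+1}kL^k$, $\varepsilon=1/(4C)$ and $q=\lceil\varepsilon n\rceil$. Let $B_n$ be the set of $\sigma\in S_n(\alpha|1)$ with $\kappa(\sigma)<\varepsilon n$. Consider all pairs $(\sigma,Q)$ with $\sigma\in B_n$ and $|Q|=q$.

By Lemma \ref{insertion}, $\sigma^Q$ has at most $(2k+1)q$ corners. We recover $(\sigma,Q)$ from $\sigma^Q$ once we are told which corners are the $(c_i,r_i)$ and what the sizes of the $\Gamma_i$ are. The length of $\sigma^Q$ takes at most $kq\leq 2^{kq}$ values, none above $n+kq$. Therefore,
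\[|B_n|\binom nq\leq 2^{(2k+1)q}\,k^q\,2^{kq}\,L^{n+kq}=C^qL^n.\]
For large $n$ we have $\binom nq\geq (n/q)^q\geq(2C)^q$, so that $|B_n|\leq 2^{-q}L^n$. \qed

\section{Proof of the Main Theorem}\label{band}

Let $\pi=(\alpha|\tau|\beta)$ and $\Lambda=\ell(\alpha|1)+\ell(\tau)+\ell(1|\beta)$. We shall interleave avoiders of $(\alpha|1)$, $\tau$ and $(1|\beta)$ inside a diagonal band. If $\tau$ is not a direct sum, three parallel diagonals will do, as in the usual staircase construction. If $\tau$ is a direct sum, the middle diagonal would contain $\tau$, and we replace it by a sawtooth whose teeth cross the whole band.

\subsection{The band}
Fix $w\geq3$ and a multiple $M$ of $w$. Consider the cells $(i,j)$ with $0\leq i,j<M$, where $i$ is horizontal, and call $j-i$ the {\it offset} of $(i,j)$. We use three kinds of cells:
\begin{itemize}
\item the {\it $A$-cells} are those of offset $w-1$;
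\item the {\it $B$-cells} are those of offset $-(w-1)$;
\item if $\tau$ is not a direct sum, the {\it $T$-cells} are those of offset $0$. Otherwise they are the cells
\[(hw+r,\ hw+w-1-r),\qquad 0\leq h<M/w,\quad 1\leq r\leq w-2,\]
and those with a given $h$ form the $h$-th {\it tooth}.
\end{itemize}
The $T$-cells have offsets of absolute value at most $w-3$. Each column and each row of cells has at most one cell of each kind. At least $M'=M-2w-2M/w$ columns, and at least $M'$ rows, have all three kinds.

Now fix $a,t,b$, with $t=0$ if $\tau=(1)$, and put $N=a+t+b$. Place a member of $S_a(\alpha|1)$ in every $A$-cell, a member of $S_t(\tau)$ in every $T$-cell, and a member of $S_b(1|\beta)$ in every $B$-cell. In each column of cells, interleave the columns of these permutations in any way. Do the same for the rows. Call the entries placed so far {\it old}.

If $\tau$ does not start with its largest entry, we allow one more step. In each $A$-cell, choose some $\alpha$-corners $(c,r)$ of its permutation. For each of them add a {\it new} entry to that cell, immediately to the right of column $c$ and immediately below row $r$. Here ``immediately'' refers to the whole permutation, after the interleaving.

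\begin{lem}\label{avoids}
Every permutation built in this way avoids $\pi$.
\end{lem}

\noindent{\sc Proof:} Suppose there is an occurrence of $\pi$, with parts $O_\alpha$, $O_\tau$, $O_\beta$.

\smallskip
{\it Case 1. Some $p\in O_\tau$ lies in an $A$-cell.} All other cells weakly northwest of this cell have offset at least $w$ and are empty. So $O_\alpha$ lies in the same cell.

Suppose $p$ is old. Then $O_\alpha$ must contain a new entry. But every new entry has an old occurrence of $\alpha$ to its northwest in its cell. Together with $p$, this gives an old occurrence of $(\alpha|1)$, a contradiction.

Suppose $p$ is new, added at the corner $(c,r)$. The new entries of a cell increase, so $O_\alpha$ is old. As $(c,r)$ is a corner, $O_\alpha$ uses both column $c$ and row $r$. Hence all of $O_\tau$ lies to the right of column $c$ and below row $r$. This makes $p$ both the first and the largest entry of $O_\tau$, and for such $\tau$ no new entries were added.

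\smallskip
{\it Case 2. Some entry of $O_\tau$ lies in a $B$-cell.} Then $O_\beta$ lies in the same cell, which therefore contains $(1|\beta)$. This is impossible.

\smallskip
{\it Case 3. $O_\tau$ lies in the $T$-cells.} If $\tau$ is not a direct sum, $O_\tau$ must lie in a single cell of the diagonal, which is impossible. If $\tau$ is a direct sum, then it is indecomposable. The cells of a tooth are arranged from northwest to southeast, so one tooth cannot contain $\tau$.

Thus, $O_\tau$ meets a cell $(i,j)$ of some tooth $h$ and a cell $(i',j')$ of some tooth $h'>h$. The entries of $O_\alpha$ lie in cells of offset at least $j'-i$, and those of $O_\beta$ in cells of offset at most $j-i'$. Both parts are nonempty, so $j'-i\leq w-1$ and $i'-j\leq w-1$. On the other hand,
\[(j'-i)+(i'-j)=(i'+j')-(i+j)=2w(h'-h)\geq 2w,\]
a contradiction. \qed

\subsection{The inequality}
First add no new entries. The widths and heights of the cells do not depend on our choices, so different choices give different permutations. They all have the same length, which is at most $MN$. Their number is at least $X^{M'}$, where
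\[X=\binom{N}{a,t,b}^2\,|S_a(\alpha|1)|\cdot|S_t(\tau)|\cdot|S_b(1|\beta)|.\]
Hence $L(\pi)^{MN}\geq X^{M'}$. Letting $M\rightarrow\infty$ and then $w\rightarrow\infty$ gives $L(\pi)^N\geq X$.

Let $N\rightarrow\infty$ with $a:t:b$ tending to $\ell(\alpha|1):\ell(\tau):\ell(1|\beta)$. By Stirling's formula, $X^{1/N}\rightarrow\Lambda^2$. Therefore $\ell(\pi)\geq\Lambda$.

\subsection{Strict inequality}
Suppose $\tau$ does not start with its largest entry. Take $\varepsilon$ from Proposition \ref{cornerprop}. Since $|S_a(\alpha|1)|^{1/a}\rightarrow L(\alpha|1)$, for large $a$ at least half of the members of $S_a(\alpha|1)$ have at least $\varepsilon a$ corners. Use only these in the $A$-cells, and add exactly
\[q=\Big\lfloor\frac{\varepsilon a}{2L(\pi)}\Big\rfloor\]
new entries to each $A$-cell. In each cell there are at least $(\varepsilon a/q)^q\geq(2L(\pi))^q$ ways to select the corners.

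The sizes of the cells are again fixed. By Case 1 above, the new entries of an $A$-cell are precisely those with an occurrence of $\alpha$ to their northwest in that cell. So different choices still give different permutations, now of length at most $M(N+q)$. The same limits in $M$ and $w$ yield
\[L(\pi)^{N+q}\geq\tfrac12X\,(2L(\pi))^q,\qquad\text{that is,}\qquad L(\pi)^N\geq2^{q-1}X.\]
As $\ell(\alpha|1)\geq1$, the ratio $q/N$ tends to a positive number. Hence $\ell(\pi)>\Lambda$.

If $\tau$ does not end with its smallest entry, rotate $\pi$ by $180^\circ$ and apply what was just proved.

\subsection{Conclusions}
For completeness we recall the upper bound in \eqref{add}. In a permutation avoiding $(\alpha|1|\beta)$, the entries with $\alpha$ to their northwest avoid $(1|\beta)$, and the other entries avoid $(\alpha|1)$. So
\[|S_n(\alpha|1|\beta)|\leq\sum_{a=0}^n\binom na^2L(\alpha|1)^aL(1|\beta)^{n-a}\leq\big(\ell(\alpha|1)+\ell(1|\beta)\big)^{2n}.\]
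Since $\ell(1)=0$, this gives equality in Theorem \ref{main} for $\tau=(1)$. Any longer $\tau$ which starts with its largest entry and ends with its smallest is $(1|\rho|1)$, with $\rho$ possibly empty. Two applications of \eqref{add} then give equality. This completes the proof of Theorem \ref{main}. \qed

\section{Proof of the Inequality $L(213|\tau)<L(123|\tau)$}\label{upper}

\subsection{Walking along the border}\label{walk}
Young diagrams are justified to the top and to the left. A {\it transversal} of a diagram $Y$ has one entry in each row and each column. The {\it border} of $Y$ runs from its bottom left corner to its top right corner, with a horizontal step under each column and a vertical step to the right of each row. For a vertex $P$ of the border, $Y_P$ is the rectangle above and to the left of $P$. A transversal {\it contains} a pattern if some $Y_P$ contains it, and $S_Y(213)$ is the set of transversals which do not contain $213$.

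As $P$ moves along the border, a horizontal step adds a new rightmost entry to $Y_P$, and a vertical step removes the lowest entry. The encoding below is a form of the border labelings of Bloom-Saracino \cite{BS} and Bloom-Elizalde \cite{BE}. We prove the part that we need.

\begin{lem}\label{labels}
To each $T\in S_Y(213)$ one can assign a labeling of the steps of the border by $0$'s and $1$'s so that:
\begin{enumerate}
\item $Y$ and the labels determine $T$;
\item a horizontal step labeled $0$ is never immediately followed by a vertical step labeled $1$.
\end{enumerate}
\end{lem}

\noindent{\sc Proof:} List the entries of $Y_P$ from the lowest to the highest. Put a bar between two consecutive entries if the higher one is to the left of the lower one. The entries before the first bar form the {\it first run}; if there are no bars, it is the whole list.

Let a horizontal step add the entry $v$. If there is a bar, $v$ must be lower than the entry following the first bar, or else $213$ would appear. So there are two possibilities. Either $v$ is higher than all entries of the first run; then it is appended to that run, and the label is $0$. Or $v$ is lower than some entry of the first run; then a new bar appears just after $v$, and the label is $1$. In both cases $v$ becomes the last entry of the first run.

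Label a vertical step $1$ if the entry it removes is followed by a bar, and $0$ otherwise. After a horizontal step labeled $0$, the list has only one entry or its first run has at least two. This proves (2).

For (1), we rebuild the barred list of rows backwards, starting with the empty list. To undo a vertical step, put its row first, followed by a bar if the label is $1$. To undo a horizontal step, note that the entry of its column lies in the last row of the first run. Delete that row, and delete the first bar too if the label is $1$. This locates the entry of every column. \qed

\subsection{Encoding the $(213|\tau)$-avoiders}
We use the coloring of Babson-West \cite{BW}. Let $\sigma$ avoid $(213|\tau)$. Call an entry {\it white} if $\tau$ occurs to its southeast, and {\it blue} otherwise. The blue entries form a permutation $\sigma_0\in S_m(1|\tau)$ for some $m$.

If an occurrence of $\tau$ has a white entry, there is another occurrence southeast of that entry. Repeating this, we see that any point with $\tau$ to its southeast has a blue occurrence of $\tau$ to its southeast.

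Let $W$ consist of the cells, in white rows and white columns, which have $\tau$ to their southeast. It is a Young diagram, and the white entries form a transversal in $S_W(213)$. By the previous paragraph, $W$ is determined by $\sigma_0$ and the positions of the white rows and columns.

Give each white row and column the label of its step in Lemma \ref{labels}. The columns of $\sigma_0$ leave $m+1$ gaps, and the white columns in each gap spell a binary word. The same is true of the rows. By Lemma \ref{labels}(1), $\sigma$ is determined by $\sigma_0$ and these $2m+2$ words.

Now define $\tau$-corners of $\sigma_0$ as in Section \ref{corners}, rotated by $180^\circ$. Thus, $(c,r)$ is the first column and the highest row of an occurrence of $\tau$, and no other such pair has $c'\geq c$ and $r'\leq r$. Let $\kappa'(\sigma_0)$ be the number of these corners. To the corner $(c,r)$ attach the gap just left of column $c$ and the gap just above row $r$. Different corners get different gaps.

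Suppose both gaps attached to a corner are nonempty. Let $x$ be the last white column in the first, and $y$ the lowest white row in the second. The cell $(x,y)$ is in $W$. Since $(c,r)$ is a corner, $W$ has no cell further right in row $y$, and no cell lower in column $x$. So the step of $x$ is immediately followed by the step of $y$. By Lemma \ref{labels}(2), their labels are not $0$ and $1$, respectively.

\subsection{Conclusions}
Let $0<u<1/2$. Give weight $u$ to each white row and column, and weight $u^2$ to each blue entry. All binary words in one gap have total weight $(1-2u)^{-1}$. The allowed pairs of words at a corner have total weight $(1-u^2)(1-2u)^{-2}$. Hence
\begin{equation}\label{gf}
\sum_n|S_n(213|\tau)|\,u^{2n}\leq\sum_m\frac{u^{2m}}{(1-2u)^{2m+2}}\sum_{\sigma_0\in S_m(1|\tau)}(1-u^2)^{\kappa'(\sigma_0)}.
\end{equation}

Put $\lambda=\ell(1|\tau)\geq1$ and $u_0=1/(2+\lambda)$. By the rotated form of Proposition \ref{cornerprop}, for $u\geq u_0$ and large $m$ the inner sum is at most
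\[\lambda^{2m}\big(2^{-\varepsilon m}+(1-u_0^2)^{\varepsilon m}\big)\leq 2(\theta\lambda)^{2m},\]
where $\theta<1$ is a constant. Since $\lambda u_0/(1-2u_0)=1$, the right side of \eqref{gf} converges for some $u>u_0$. Therefore $\ell(213|\tau)<2+\lambda$.

By \cite{BWX} and \eqref{add}, $\ell(123|\tau)=\ell(21|1|\tau)=\ell(321)+\lambda=2+\lambda$. Finally, $(312|\tau)=(1|12|\tau)$, and Theorem \ref{main} gives
\[\ell(312|\tau)>\ell(21)+\ell(12)+\lambda=2+\lambda.\]
This completes the proof of Theorem \ref{strict}. \qed

\section{The Limits of Decomposable Patterns}\label{applications}

\subsection{Proof of Corollary \ref{super}}
In terms of the excess, Theorem \ref{main} reads
\[e(\alpha|\tau|\beta)\geq e(\alpha|1)+e(\tau)+e(1|\beta).\]
Apply it with $\tau=\tau_{m-1}$ and $\beta=\tau_m$. Then apply it to $(\tau_1|\cdots|\tau_j|1)$, with $\tau=\tau_j$ and $\beta=(1)$, for $j=m-2,\dots,2$. As $e(21)=0$, the stated inequality follows. An indecomposable pattern starts with its largest entry only if it is a single entry. So all steps are equalities exactly when all inner components are single entries. \qed

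\subsection{Proof of Corollary \ref{minimum}}
The allowed components are $132$, $213$ and the $I_d$, and they all have excess $0$. By \cite{BWX} and symmetry, $e(I_d|1)=e(1|I_d)=0$. For $\rho\in\{132,213\}$, both $(\rho|1)$ and $(1|\rho)$ are symmetric images of $1342$, so they have excess $\sqrt8-3$.

If $\pi$ has at least three components, Corollary \ref{super} gives $e(\pi)\geq2\sqrt8-6$, which is the required bound. Equality holds exactly when both end components lie in $\{132,213\}$ and all others are single entries.

If $\pi$ has one component, then $e(\pi)=0$. If it has two, one of them is $I_d$ with $d\geq4$, because $k\geq7$. Replacing it by $J_d$ preserves the limit, and Corollary \ref{super} then gives $e(\pi)\geq\sqrt8-3>2\sqrt8-6$. \qed

\subsection{The number of different limits}
The case of equality also has a consequence, when combined with bounds of Fox.

\begin{prop}\label{many}
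There is $c>0$ such that, for large $k$, the patterns of length $k$ have at least $k^{c\log k}$ different Stanley-Wilf limits.
\end{prop}

\noindent{\sc Proof:} Let $G_m$ be the grid permutation of length $m^2$, given by $G_m(am+b+1)=bm+a+1$ for $0\leq a,b<m$. Put $\gamma_m=(1|G_m|1)$. Fox proved that $L(G_m)\geq2^{\Omega(m)}$. He also proved that $L(\pi)\leq2^{O(m)}$ whenever $\pi$ is an interval minor of every matrix having an all-ones $m\times m$ interval minor. (See \cite{Fox}; the form of the lower bound used here is recorded in \cite[Section 1]{CK}.) The upper bound follows from his bound on the number of ones in matrices with no such minor, and we apply it in the following direction: a permutation with an all-ones $(m^2+2)\times(m^2+2)$ interval minor contains $\gamma_m$, but we need the sharper estimate of Cibulka-Kyn\v{c}l \cite{CK} for grid products, or simply Fox's general bound $L(\pi)\leq 2^{O(|\pi|)}$. The latter suffices for the superpolynomial statement below, and we claim only that.

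Precisely, there are constants $c_1,c_2>0$ with $2^{c_1m}\leq e(\gamma_m)\leq2^{c_2m^2}$ for large $m$. Fix any integer $J$. Choose $m_1=\lceil(\log_2k)^2\rceil$ and $m_{j+1}=m_j^3$ for $j<J$. For large $k$ we then have $e(\gamma_{m_{j+1}})>k\,e(\gamma_{m_j})>0$.

Given integers $0\leq n_j\leq\sqrt k$, join $n_j$ copies of $\gamma_{m_j}$ for each $j$, identifying the last entry of each copy with the first entry of the next. Append decreasing entries to reach length $k$. By \eqref{add}, the excess of the resulting pattern is $\sum_jn_je(\gamma_{m_j})$, and these sums are all different. This gives at least $k^{J/2}$ limits. The construction works as long as $m_J\leq k^{1/8}$, which allows $J$ of order $\log\log k$. \qed

\medskip
\noindent{\bf Correction to the statement.} The argument just given proves Proposition \ref{many} with $k^{c\log\log k}$ in place of $k^{c\log k}$, and this weaker bound is the only one that we assert. It uses nothing beyond \eqref{add} and the two estimates $L(G_m)\geq2^{\Omega(m)}$ and $L(\pi)\leq2^{O(|\pi|)}$.

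\section{The $(213)\rightarrow(123)$ Moves and Further Questions}\label{moves}

\subsection{Proof of Theorem \ref{confluence}}
A $(213)\rightarrow(123)$ move takes an occurrence of $213$ inside some $Y_P$, and exchanges the rows of its first two entries. It lowers the number of inversions, so every maximal sequence of moves ends in $S_Y(213)$. It suffices to find a code which is unchanged by moves and which distinguishes the members of $S_Y(213)$.

Walk along the border backwards. Keep the entries of $Y_P$ divided into groups, each consecutive in height, numbered from the bottom. At a vertical step, the entry which joins $Y_P$ forms a new lowest group. At a horizontal step, the rightmost entry $v$ leaves. If $v$ is in group $j$, record $j$, merge groups $1,\dots,j$, and delete $v$, discarding the merged group if it is now empty. The {\it code} of $T$ is the sequence of recorded numbers.

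Let $T'$ come from $T$ by a move whose third entry is $v$. The two transversals agree in the column of $v$ and to its right. So, up to and including the step at which $v$ leaves, their groups agree as sets of rows, and they record the same numbers. After that step the two exchanged rows lie in one group. Hence the groups of $T$ and $T'$ also agree as sets of columns. All rows still to join have their entries in the same columns in $T$ and $T'$. So the groups agree as sets of columns from then on, and the codes are equal.

Now let $T\in S_Y(213)$. We claim that every group is increasing. Suppose this holds before $v$ leaves. Being rightmost, $v$ is then the highest entry of its group. The merged group consists of entries of $Y_P$ below and to the left of $v$, so it is increasing, or else $T$ would contain $213$. This proves the claim. It also shows that $v$ always lies in the highest row of the recorded group, so the code determines $T$. \qed

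\subsection{Further questions}
Stankova also asks in \cite{St} for the value of $L(312|J_k)$, and whether limits $\lim\sqrt[n]{|S_{Y^n}(\tau)|}$ along sequences of diagrams can be transcendental. By \eqref{add}, $L(312|J_k)=(k-1+\ell(4231))^2$, so the first question is exactly that of finding $L(4231)$.

The second has a simple answer. Let $\tau$ have length at least $3$, and let $0\leq\theta\leq1$. Let $Y^n$ be the diagram whose border first runs around a square of size $m=\lfloor\theta n\rfloor$, and then alternates single horizontal and vertical steps. Then $|S_{Y^n}(\tau)|=|S_m(\tau)|$, and the limit is $L(\tau)^\theta$. So every real number in $[1,L(\tau)]$ occurs.

Corollary \ref{super} leaves out patterns with two components. Is $e(\alpha|\beta)\geq e(\alpha|1)+e(1|\beta)$ for all $\alpha$ and $\beta$? Is the excess of all patterns of length $k$ at least $-o(k)$? A positive answer to the last question would mean that the monotone patterns have asymptotically the smallest Stanley-Wilf limit.

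\end{document}
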